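\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\rH{\mathrm{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\sF{\mathscr{F}}
\newcommand\sI{\mathscr{I}}
\newcommand\sO{\mathscr{O}}
\newcommand\cHom{\mathcal{H}\mathit{om}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\mathrm{ch}}
\newcommand\At{\mathrm{At}}
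\newcommand\an{\mathrm{an}}
\newcommand\ten{\otimes}
\newcommand\bt{\bullet}
\newcommand\oR{\mathbf{R}}
\newcommand\oL{\mathbf{L}}
\newcommand\hT{\widehat{T}}

\begin{document}
\title{Semiregularity as a consequence of the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pridham's theorem that the semiregularity map
sends the obstruction to deforming a perfect complex to the obstruction to
keeping its Chern character in the Hodge filtration. We lift the differential
of the complex to a superconnection. The leading terms of its curvature are the
obstruction class and the Atiyah class, and the theorem is read off from the
trace of a power of the curvature. The argument covers all perfect complexes on
smooth families of Artin stacks, without cyclic homology, derived moduli or
$L_\infty$ morphisms. We also extend it to singular and derived stacks.
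\end{abstract}

\maketitle

\section*{Introduction}

Bloch \cite{Blo} introduced the semiregularity map in order to compare
deformations of a subvariety with deformations of its Hodge class. Buchweitz
and Flenner \cite{BF} defined its analogue for a perfect complex $\sF$ with
Atiyah class $\At$:
\[
 \sigma_q\colon \Ext^2_{\sO_X}(\sF,\sF)\to \rH^{q+2}(X,\Omega^q_X),
 \qquad \sigma_q(\xi)=\tfrac1{q!}\tr\bigl(\xi\circ(-\At)^q\bigr).
\]
Both papers control only a restricted class of obstructions. Pridham
\cite{Pri} treated all obstructions by proving the following theorem, which we
reprove as Corollary \ref{main}. Throughout, $p\ge1$.

\begin{theorem*}
Let $X$ be an Artin stack, smooth over a local Artinian $\Cx$-algebra $A$. Let
$I\subset A$ be an ideal with $I^2=0$, and put $B=A/I$ and $X'=X\ten_AB$. Let
$\sF$ be a perfect complex on $X'$, and let
$o(\sF)\in\Ext^2_{\sO_{X'}}(\sF,\sF\ten_BI)$ be the obstruction to extending it
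to $X$. The following are equivalent.
\begin{enumerate}
\item The image of $\ch_p(\sF)\in\rH^{2p}(X'(\Cx)_{\an},\Q)$ in
$\rH^{2p}(X(\Cx)_{\an},A)\cong\bH^{2p}(X,\Omega^\bt_{X/A})$ belongs to
$F^p\bH^{2p}(X,\Omega^\bt_{X/A})$.
\item The class $\sigma_{p-1}(o(\sF))\in\rH^{p+1}(X,I\Omega^{p-1}_{X/A})$ has
image zero in $\bH^{2p}(X,\Omega^{<p}_{X/A})$.
\end{enumerate}
\end{theorem*}

No properness, quasi-compactness or resolution property is assumed. On the way
we obtain Pridham's algebraic version over a general base
(Corollary \ref{algebraic}).

\begin{theorem*}
Let $X\to S$ be a smooth morphism of Artin stacks over $\Q$, let $S'\subset S$
be cut out by a nilpotent ideal $\sI$, and put $X'=X\times_SS'$. The de Rham
Chern character of $X'/S'$ lifts to homomorphisms
\[
 \Xi_p\colon K_0(X')\to
 \bH^{2p}(X,\ \sI\Omega^\bt_{X/S}+F^p\Omega^\bt_{X/S}).
\]
When $\sI^2=0$ and $\sF$ is perfect on $X'$, the class in
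$\bH^{2p}(X,\sI\Omega^{<p}_{X/S})$ which obstructs lifting $\Xi_p(\sF)$ to
$\bH^{2p}(X,F^p\Omega^\bt_{X/S})$ is the image of $\sigma_{p-1}(o(\sF))$.
\end{theorem*}

The proof in \cite{Pri} builds an Abel--Jacobi map on the derived stack of
perfect complexes from the Goodwillie--Jones Chern character. Its derivative is
computed with Goodwillie's theorem, the K\"unneth formula for cyclic homology
and Morita invariance, and is then compared with $\sigma$ through the
decomposition of Hochschild homology. Rienks \cite[\S6.6]{Rie} relates the two
obstructions using Chern classes in derived de Rham cohomology, its
nil-invariance, and a derived Kodaira--Spencer class. Perry's noncommutative
theorem \cite{Per} takes Pridham's work as input. Closest to our method is that
of Bandiera, Lepri and Manetti \cite{BLM}, who treat coherent sheaves on a
fixed projective manifold by lifting $\sigma$ to an $L_\infty$ morphism made
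from Chern--Simons forms.

Our proof rests on one calculation. Suppose for a moment that $\sF$ is a
bounded complex of vector bundles, that its terms extend to bundles on $X$ with
a connection $D$, and that its differential extends to an operator $\delta$.
The superconnection $\nabla=D+\delta$ has curvature
\[
 \nabla^2=\delta^2+[D,\delta]+D^2 .
\]
Up to sign, $\delta^2$ is the obstruction cocycle, with coefficients in $I$,
and $[D,\delta]$ lifts the Atiyah cocycle. The form $\tr(\nabla^{2p})$ is
closed by the Bianchi identity. Its class does not depend on $\delta$, so is a
multiple of the Chern character. Since $I^2=0$,
\[
 \tr(\nabla^{2p})\equiv p\,\tr\bigl(\delta^2[D,\delta]^{p-1}\bigr)
 \pmod{F^p},
\]
and this is the theorem.

In general $D$ and $\delta$ exist on a free resolution of $\sF$ over a diagram
of affine charts, but that resolution has infinite rank. Two lemmas deal with
this. A perfect complex is locally contractible modulo operators of finite
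rank, so $\nabla$ can be corrected until its \emph{curvature} has finite rank,
and then the trace makes sense (Lemma \ref{finite}). Over a finite diagram, the
barycentric coordinates give an affine scheme on which $\sF$ is described by
idempotent matrices. These lift across $I$, which shows that our class is
topological (Lemma \ref{idem} and Proposition \ref{horizontal}).

The tools are classical. Chern forms of superconnections are due to Quillen
\cite{Qui}, and are applied to coherent sheaves in \cite{BR}. Simplicial
Chern--Weil theory goes back to Dupont \cite{Dup} and, for coherent sheaves, to
Green \cite{Gre}. Curved algebras with curvature in an ideal are the setting of
\cite{BLM}; here we enlarge the ideal to contain $I$, so that the obstruction
becomes part of the curvature. The resulting classes are analogues of the
crystalline Chern classes of \cite{BI}. Lemma \ref{finite} imitates the use of
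a parametrix in index theory, and Lemma \ref{idem} combines a variant of
Jouanolou's device \cite{Jou} with the Chern forms of idempotents \cite{Kar}.

In \S\ref{derived} we also recover Pridham's versions of the two theorems for
square-zero extensions of singular and derived stacks. We do not reconstruct
his map of derived moduli functors or his noncommutative corollary. Our de Rham
Chern character is defined by Chern--Weil theory (Remark \ref{usual}), and we
make no comparison with its construction through cyclic homology.

\tableofcontents

\subsection*{Notation and conventions}

Everything is $\Q$-linear and cohomologically graded. Brackets and traces obey
the Koszul sign rule, and cdga means commutative differential graded algebra.
Local Artinian $\Cx$-algebras have residue field $\Cx$. We write
$F^p\Omega^\bt=\Omega^{\ge p}$ and $\Omega^{<p}=\Omega^\bt/F^p$, and $F^p\bH^*$
for the image of the cohomology of $F^p$. The signs of $o(\sF)$ and $\At$ are
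fixed in \S\ref{semireg}; other conventions change $\sigma_{p-1}(o(\sF))$ by a
sign depending only on $p$.

Let $\Sigma$ be a simplicial complex, possibly infinite. A \emph{system} $M$ on
$\Sigma$ consists of objects $M(\alpha)$ indexed by the simplices, with
functorial maps $M(\alpha)\to M(\beta)$ for $\alpha\subset\beta$. The example to
keep in mind is a sheaf evaluated on the nerve of a cover. We write
$\bH^*(\Sigma,M)$ for the cohomology of the derived limit of a system of
complexes. The \emph{star} of $\alpha$ is the set of simplices containing
$\alpha$, and $\cHom(M,N)(\alpha)$ is the space of homomorphisms between the
restrictions of $M$ and $N$ to that star.

Let $\Delta^\alpha=\Spec\Q[t_v:v\in\alpha]/(\sum t_v-1)$, with de Rham algebra
$\cA_\alpha$. The \emph{Thom--Whitney complex} of $M$ is
\[
 T(M)=\varprojlim_{\alpha\subset\beta}\cA_\alpha\ten M(\beta).
\]
Its elements are families $\omega_\beta\in\cA_\beta\ten M(\beta)$ which are
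compatible on faces. It contains $\varprojlim M$, and it inherits products from
$M$. We use the following standard facts (cf.\ \cite{Dup,Nav}), which come from
the Poincar\'e lemma and the extension of polynomial forms from the boundary of
a simplex. The functor $T$ is exact, the displayed limit maps
quasi-isomorphically to the corresponding derived limit, and this identifies
$\rH^*T(M)$ with $\bH^*(\Sigma,M)$. In particular $T(M)$ is acyclic when every
$M(\alpha)$ is. If $M$ has a decreasing filtration $G$, we put
$\hT(M)=\varprojlim_nT(M/G^nM)$.

\section{The Chern character for systems of rings}\label{rings}

Fix a \emph{pair} $(\Omega,J)$, meaning a system $\Omega$ of cdgas on $\Sigma$
with a dg ideal $J$. Put $O=\Omega/J$ and
$\widehat{J^p}=\varprojlim_nJ^p/J^n$. For the two theorems above, each
$J(\alpha)$ will be nilpotent, so that $\widehat{J^p}=J^p$.

\subsection{Models}

Let $\Omega_\beta$ be the module equal to $\Omega$ on the star of $\beta$ and
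zero elsewhere. It is freely generated by one element at $\beta$. A graded
module is \emph{free} if it is a direct sum of shifts of such modules, and the
projective modules are the summands of free ones. On the star of $\alpha$, the
module $\Omega_\beta$ restricts to $\Omega_{\alpha\cup\beta}$, or to zero if
$\alpha\cup\beta$ is not a simplex. So free modules stay free on stars.

The same terms apply over $O$. A dg $O$-module is \emph{semi-free} if it is
free on a well-ordered set of generators, with the differential of each
involving only earlier ones. On the star of $\alpha$, we call such a module
\emph{finite} if it has finitely many generators, all at $\alpha$.

\begin{definition}
A dg $O$-module $\sF$ is \emph{perfect} if each $\sF(\alpha)$ is perfect over
$O(\alpha)$ and the maps $O(\beta)\ten^{\oL}_{O(\alpha)}\sF(\alpha)\to\sF(\beta)$
are quasi-isomorphisms. Write $K_0(O)$ for the Grothendieck group of the
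derived category of perfect modules.
\end{definition}

\begin{definition}\label{model}
A \emph{model} is a graded $\Omega$-module $P$ with an operator $\nabla$ of
degree $1$ such that
\[
 \nabla(\omega x)=d\omega\cdot x+(-1)^{|\omega|}\omega\nabla x,
 \qquad \nabla^2P\subset JP,
\]
subject to two conditions on every star: $P$ is projective, and the dg
$O$-module $\bar P=P/JP$ is a homotopy retract of a finite semi-free module. It
is a model \emph{of $\sF$} if $\bar P$ is quasi-isomorphic to $\sF$. It is
\emph{cellular} if $P$ is free and $\bar P$ is semi-free on all of $\Sigma$.
\end{definition}

\begin{lemma}\label{exist}
Every perfect module $\sF$ has a cellular model.
\end{lemma}
\begin{proof}
Choose a semi-free resolution $\bar P\to\sF$, by adjoining generators in the
usual way. Let $P$ be the free $\Omega$-module on the same generators. Define
$\nabla$ on each generator by lifting its differential, and extend by the
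Leibniz rule.

On the star of $\alpha$, the map $O\ten_{O(\alpha)}\bar P(\alpha)\to\bar P$ is a
quasi-isomorphism of semi-free modules, hence a homotopy equivalence. The
$O(\alpha)$-module $\bar P(\alpha)$ is semi-free and perfect, hence a homotopy
retract of a finite semi-free module.
\end{proof}

The operator $\nabla^2$ is $\Omega$-linear and commutes with $\nabla$. It
therefore induces a chain map $\bar P\to JP/J^2P$ of degree $2$, whose class we
denote by
\[
 \theta\in\Ext^2_O(\sF,\sF\ten^{\oL}_OJ/J^2).
\]

\subsection{Curvature of finite rank}

A \emph{curved algebra} is a graded associative algebra $Q$, not necessarily
unital, with a derivation $\partial$ of degree $1$ and an element $R\in Q^2$
such that $\partial^2=[R,-]$ and $\partial R=0$. Twisting by $a\in Q^1$ gives
another curved algebra, with derivation $\partial+[a,-]$ and curvature
$R_a=R+\partial a+a^2$. In particular we have the Bianchi identity
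\begin{equation}\label{bianchi}
 \partial R_a+[a,R_a]=0 .
\end{equation}

\begin{lemma}\label{flat}
Let $Q=G^1\supset G^2\supset\cdots$ be a complete filtration of a curved
algebra, with $\partial G^n\subset G^n$ and $G^mG^n\subset G^{m+n}$. If all the
complexes $G^n/G^{n+1}$ are acyclic, then $R_a=0$ for some $a\in Q^1$.
\end{lemma}
\begin{proof}
If $R_a\in G^n$, then $\partial R_a\in G^{n+1}$ by \eqref{bianchi}. So
$R_a\equiv\partial b$ modulo $G^{n+1}$ for some $b\in G^n$, and
$R_{a-b}=R_a-\partial b-[a,b]+b^2$ lies in $G^{n+1}$. Start from $a=0$ and pass
to the limit.
\end{proof}

Let $(P,\nabla)$ be a model. For every $\Omega$-module $M$, the natural map
\begin{equation}\label{rank}
 P\ten_\Omega\cHom_\Omega(P,M)\to\cHom_\Omega(P,P\ten_\Omega M)
\end{equation}
is injective. Indeed, if $P$ is free on the star of $\alpha$, then at $\alpha$
it identifies the source with the matrices having finitely many non-zero rows,
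all indexed by generators at $\alpha$. The general case is a summand of this
one. We say that the operators in the image have \emph{finite rank}. Evaluation
gives them a trace with values in $M$, the signed sum of the diagonal entries.

Let $\cE=\cHom_\Omega(P,P)$, and let $\cK\subset\cE$ be the two-sided ideal of
operators of finite rank. Filter both by letting $G^n$ consist of the operators
with image in $J^nP$. The derivation $[\nabla,-]$ preserves $\cK$ and the
filtrations. For $k\in\cK$ and $f\in\cE$ we have
\begin{equation}\label{trace}
 \tr[f,k]=0,\qquad \tr[\nabla,k]=d\tr k,\qquad \tr(G^n\cK)\subset J^n .
\end{equation}
The first two identities are checked on decomposable tensors, and the last
assertion on matrices.

Now $\hT(G^1\cE)$ is a curved algebra, with $\partial=d_{\cA}+[\nabla,-]$ and
$R=\nabla^2$. Call an element $a$ of degree $1$ in it \emph{admissible} if
$R_a\in\hT(G^1\cK)$.

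\begin{lemma}\label{finite}
Admissible elements $a$ exist. The element $\frac1{p!}\tr((-R_a)^p)$ of
$\hT(J^p)$ is closed, and its class
$\ch^J_p(P)\in\bH^{2p}(\Sigma,\widehat{J^p})$ is independent of $a$.
\end{lemma}
\begin{proof}
On each star, the identity of $\bar P$ is homotopic to an operator of finite
rank. That operator and the homotopy lift to $\cK$ and $\cE$ respectively,
because $P$ is projective there. Thus
\begin{equation}\label{parametrix}
 1\text{ is exact in the dg algebra }\cE/(\cK+G^1\cE)
 \text{ at every simplex.}
\end{equation}
Put $\cQ=G^1\cE/G^1\cK$. Its graded pieces are dg modules over that algebra, so
they are acyclic. Hence so are the graded pieces of $\hT(\cQ)$. Apply
Lemma \ref{flat} to $\hT(\cQ)$ and lift the solution to $\hT(G^1\cE)$. The lift
$a$ is admissible. By \eqref{bianchi} and \eqref{trace},
$d\tr(R_a^p)=-\tr[a,R_a^p]=0$.

Given admissible $a_0$ and $a_1$, tensor all the systems with $\Q[s,ds]$ and
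put $a=(1-s)a_0+sa_1$. Let $\mathfrak n\subset\Q[s,ds]$ be the kernel of
restriction to $\{0,1\}$. Modulo $\cK$, the curvature $R_a$ lies in
$\hT(\mathfrak n\ten\cQ)$. With the twisted derivation, this is a curved
algebra with acyclic graded pieces. Lemma \ref{flat} therefore gives
$b\in\hT(\mathfrak n\ten G^1\cE)$ such that $R_{a+b}$ has finite rank. Then
$\tr(R_{a+b}^p)$ is closed and restricts to $\tr(R_{a_i}^p)$ at $s=i$.
Integration over $s$ shows that the two restrictions are cohomologous.
\end{proof}

\subsection{The Chern character}

For an idempotent matrix $e$ with entries of degree $0$ in a cdga, put
$\omega_p(e)=\frac1{p!}\tr((-e\,de\,de)^p)$.

\begin{proposition}\label{chern}
The class $\ch^J_p(P)$ depends only on the perfect module $\sF$ of which $P$ is
a model, and defines a homomorphism
$\ch^J_p\colon K_0(O)\to\bH^{2p}(\Sigma,\widehat{J^p})$. Moreover:
\begin{enumerate}
\item[(a)] It commutes with morphisms of pairs and with restriction to
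subcomplexes of $\Sigma$.
\item[(b)] The image of $\ch_p^J(\sF)$ in $\bH^{2p}(\Sigma,J^p/J^{p+1})$ is
$\frac1{p!}\tr((-\theta)^p)$.
\item[(c)] If $O$ is concentrated in degree $0$ and $e$ is an idempotent
$n\times n$ matrix over $\varprojlim\Omega^0$, then
$\ch^J_p(eO^n)=[\omega_p(e)]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take models $P_1,P_2$ with $P_1$ cellular, and a chain map
$\bar f\colon\bar P_1\to\bar P_2$. Lift $\bar f$ to a graded map $P_1\to P_2$.
The usual formula for a cone makes $P=P_1[1]\oplus P_2$ a model of the cone of
$\bar f$.

Property \eqref{parametrix} holds for the algebra of triangular operators,
those preserving $P_2$. Indeed, homotopies for the two diagonal blocks show
that $1+\nu$ is exact for some strictly triangular $\nu$, and $1+\nu$ is a
unit. The proof of Lemma \ref{finite} thus gives a triangular admissible $a$.
Its diagonal blocks are admissible for $P_1[1]$ and $P_2$, so
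\[
 \ch^J_p(P)=\ch^J_p(P_2)-\ch^J_p(P_1).
\]
If $\bar f$ is a quasi-isomorphism, then $\bar P$ is acyclic, and hence
contractible on every star by Definition \ref{model}. Then \eqref{parametrix}
holds with $0$ in place of $\cK$, so we can arrange that $R_a=0$, and
$\ch_p^J(P)=0$. Every morphism out of $\bar P_1$ in the derived category is
represented by a chain map. This proves both independence of the model and
additivity on exact triangles.

Models and admissible elements are preserved by base change and restriction,
which gives (a). For (c), take $P=e\Omega^n$, $\nabla=e\circ d$ and $a=0$.

For (b), we have $R_a\equiv\nabla^2+\partial a$ modulo $G^2$, so $R_a^p$ modulo
$G^{p+1}$ is a cocycle of finite rank representing $\theta^p$. For
$M=J^p/J^{p+1}$, the map \eqref{rank} is a quasi-isomorphism by
Definition \ref{model}. The trace on $\Ext_O^*(\sF,\sF\ten^{\oL}M)$ is by
definition its inverse followed by evaluation, so it sends $\theta^p$ to the
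class of $\tr(R_a^p)$.
\end{proof}

\subsection{Idempotents}\label{idemsn}

For a system $M$, let $M^\star(\alpha)$ consist of the compatible families
$\omega_\beta\in\cA_\beta\ten M(\beta)$ indexed by the star of $\alpha$. The
constant families give a map of systems $j\colon M\to M^\star$.

Assume in this subsection that $\Sigma$ is finite, $\Omega$ is non-negatively
graded, $J$ is nilpotent and $O$ is concentrated in degree $0$. Put
$C=T(O)^0$. The surjection of cdgas $T(\Omega)\to C$ has nilpotent kernel. The
barycentric coordinates $t_v$ lie in $T(\Omega)^0$ and have sum $1$. The
product $t_\alpha=\prod_{v\in\alpha}t_v$ vanishes on the simplices not
containing $\alpha$, and in particular is zero if the set $\alpha$ is not a
simplex. Define systems
\[
 \Omega^+(\alpha)=T(\Omega)[t_\alpha^{-1}],\qquad
 O^+(\alpha)=C[t_\alpha^{-1}].
\]
The kernel of the restriction $T(\Omega)\to\Omega^\star(\alpha)$ is killed by
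$t_\alpha$. So is the cokernel, since multiples of $t_\alpha$ extend by zero.
Hence $\Omega^+(\alpha)=\Omega^\star(\alpha)[t_\alpha^{-1}]$, and $j$ gives a
morphism of pairs
\[
 j\colon(\Omega,J)\to(\Omega^+,\ker(\Omega^+\to O^+)).
\]

\begin{lemma}\label{idem}
For perfect $\sF$, there is a bounded complex $V$ of finitely generated
projective $C$-modules with $O^+\ten^{\oL}_O\sF\simeq O^+\ten_CV$. There are
idempotent matrices $e_k$ over $T(\Omega)^0$ whose reductions to $C$ have
images $V^k$, and the image of $\ch^J_p(\sF)$ in $\rH^{2p}T(\Omega)$ is
$\sum_k(-1)^k[\omega_p(e_k)]$.
\end{lemma}
\begin{proof}
The system $O^+$ is the structure sheaf of $\Spec C$ on the nerve of the cover
by the sets $\{t_v\ne0\}$. By Zariski descent, $O^+\ten^{\oL}_O\sF$ comes from
a perfect complex on this affine scheme, which gives $V$. The $e_k$ exist
because idempotents lift modulo nilpotent ideals.

Let $\kappa\colon T(\Omega)\to\varprojlim\Omega^+\subset T(\Omega^+)$ be given by
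localisation. It is a quasi-isomorphism, by exactness of the \v Cech complex
for $\sum t_v=1$. Proposition \ref{chern} gives
\[
 T(j)\,\ch^J_p(\sF)=\kappa\sum_k(-1)^k[\omega_p(e_k)]
 \quad\text{in }\rH^{2p}T(\Omega^+),
\]
so it suffices to show that $T(j)$ and $\kappa$ are homotopic. For
$\omega\in T(\Omega)$, the components of $T(j)\omega$ and $\kappa\omega$ at
$\alpha$ both come from $\cA_\alpha\ten\Omega^\star(\alpha)$. They are obtained
by pulling back the forms $\omega_\beta$, for $\beta\supset\alpha$, along the
maps $\Delta^\alpha\times\Delta^\beta\to\Delta^\beta$ sending $(x,y)$ to $x$ and
to $y$ respectively. Pulling back along $(1-s)x+sy$ and integrating over $s$
gives the homotopy.
\end{proof}

\section{Semiregularity for schemes and stacks}

\subsection{Charts}\label{charts}

Take $X\to S$, $\sI$ and $X'$ as in the second theorem. A \emph{chart} is a
morphism $U\to W$ of affine schemes over $X\to S$ for which $W\to S$ and
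$U\to X\times_SW$ are smooth. When $S$ is affine, it suffices to use $W=S$. As
usual for stacks, $\Omega^q_{X/S}$ denotes the sheaf with values
$\Gamma(U,\Omega^q_{U/W})$; by smooth descent it has the same cohomology as the
$q$th exterior power of the cotangent complex. These sheaves and their
multiples by $\sI$ have no higher cohomology on charts, so their cohomology on
$X$ is their derived limit over the category of charts.

Every small category, or $\infty$-category, receives a functor from a poset
which is homotopy cofinal, and remains so after any base change
\cite[\S6.3.7]{Lur}. Fix such a poset for the category of charts. Let $\Sigma$
be its order complex, and let $U_\alpha\to W_\alpha$ be the chart attached to
the least element of $\alpha$. Derived limits and homotopy colimits over the
charts can then be computed over $\Sigma$. (For a separated scheme over an
affine base, the nerve of an affine cover will do.) Set
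\[
 \Omega(\alpha)=\Gamma(U_\alpha,\Omega^\bt_{U_\alpha/W_\alpha}),\qquad
 O_X=\Omega^0,\qquad J=\sI\Omega+F^1\Omega .
\]
Each $J(\alpha)$ is nilpotent, and $O=O_X/\sI O_X$ is the system of functions
on the induced charts of $X'$. Taking derived sections on charts turns a
perfect complex on $X'$ into a perfect $O$-module. This respects exact
triangles, tensor products and duals, and hence $\Ext$ groups, their products
and their traces.

\subsection{The semiregularity map}\label{semireg}

\begin{definition}
Define $\Xi_p$ to be $\ch^J_p$ followed by the map on cohomology induced by the
inclusion $J^p\subset\sI\Omega+F^p\Omega$.
\end{definition}

\begin{remark}\label{usual}
For $\sI=0$ this is the de Rham Chern character
$K_0(X)\to\bH^{2p}(X,F^p\Omega^\bt_{X/S})$ in its Chern--Weil form. For
instance, take a vector bundle with connections $D_v$ on the charts $U_v$. Then
$\sum t_vD_v$ gives a model over $(\Omega^\star,J^\star)$ with $a=0$
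admissible. Restriction to the diagonals of $\Delta^\alpha\times\Delta^\alpha$
is a left inverse to $T(j)\colon T(M)\to T(M^\star)$, so
Proposition \ref{chern}(a) identifies our class with the usual simplicial
Chern--Weil class.

For general $\sI$, Proposition \ref{chern}(a) shows that $\Xi_p(\sF)$ reduces
modulo $\sI$ to the Chern character of $\sF$. It also shows that $\Xi_p(\sF)$
is the image of the Chern character of any perfect extension of $\sF$ to $X$.
\end{remark}

Now suppose that $\sI^2=0$. Then $J^n=\sI F^{n-1}\Omega+F^n\Omega$, so
\begin{equation}\label{graded}
 J^n/J^{n+1}=\sI\Omega^{n-1}_{X/S}[1-n]\ \oplus\ \Omega^n_{X'/S'}[-n].
\end{equation}
By flatness, $\sI O_X=\sI\ten_{\sO_{S'}}O$.

\begin{lemma}\label{theta}
Under the splitting \eqref{graded} for $n=1$, we have $-\theta=o(\sF)-\At$.
\end{lemma}
\begin{proof}
In Lemma \ref{exist}, lift the matrix of the differential of $\bar P$ entry by
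entry to a matrix $\delta$ over $O_X$, lifting zero to zero. Then
$\nabla=D+\delta$, where $D$ is the flat connection killing the generators, and
\[
 \nabla^2=\delta^2+[D,\delta].
\]
Modulo $\sI$, the commutator $[D,\delta]$ is the cocycle defining the Atiyah
class \cite[\S3]{BF}.

The term $-\delta^2$ is the standard obstruction cocycle. To check this against
the intrinsic definition (cf.\ \cite{HT}), let
$O_X\oplus\epsilon\sI O_X$ be the cone of the inclusion of $\sI O_X$, a cdga with
$\epsilon$ in degree $-1$. It is quasi-isomorphic to $O$, and its quotient by
$\sI O_X$ is the trivial extension $O\oplus\epsilon\sI O_X$. Base change to this
quotient gives a first-order deformation of $\sF$, whose class is by definition
$o(\sF)$. Over the cone, $\delta-\epsilon\delta^2$ squares to zero and defines
a semi-free module lifting $\bar P$. So the class is that of $-\delta^2$.
\end{proof}

\begin{corollary}\label{algebraic}
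If $\sI^2=0$, then $\Xi_p(\sF)$ and $\sigma_{p-1}(o(\sF))$ have the same image
in $\bH^{2p}(X,\sI\Omega^{<p}_{X/S})$. This image is the obstruction to lifting
$\Xi_p(\sF)$ to $\bH^{2p}(X,F^p\Omega^\bt_{X/S})$.
\end{corollary}
\begin{proof}
The map $J^p\to\sI\Omega^{<p}$ factors through the first summand of
\eqref{graded} for $n=p$. By Proposition \ref{chern}(b) and Lemma \ref{theta},
the component of $\ch^J_p(\sF)$ in that summand is the part of
$\frac1{p!}\tr((o(\sF)-\At)^p)$ which is linear in $o(\sF)$. By cyclicity of
the trace, this is
\[
 \tfrac1{(p-1)!}\tr\bigl(o(\sF)\circ(-\At)^{p-1}\bigr)=\sigma_{p-1}(o(\sF)).
\]
The last assertion follows from the exact sequence
$0\to F^p\Omega\to\sI\Omega+F^p\Omega\to\sI\Omega^{<p}\to0$.
\end{proof}

\subsection{Horizontal sections}

Let $S=\Spec A$, for $A$ a local Artinian $\Cx$-algebra. A smooth affine
$A$-scheme $Z$ is a trivial deformation of its closed fibre. Grothendieck's
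comparison theorem \cite{Gro} and the Poincar\'e lemma therefore show that the
natural maps
\begin{equation}\label{comparison}
 \Gamma(Z,\Omega^\bt_{Z/A})\to
 \oR\Gamma(Z(\Cx)_{\an},\Omega^{\bt,\an}_{Z/A})\leftarrow
 \oR\Gamma(Z(\Cx)_{\an},A)
\end{equation}
are quasi-isomorphisms. Let
\[
 Y=\Bigl(\coprod_\alpha|\alpha|\times U_\alpha(\Cx)_{\an}\Bigr)\Big/\!\sim
\]
be the homotopy colimit of the charts, where $|\alpha|\subset\Delta^\alpha(\Cx)$
is the real simplex. It represents the homotopy type of
$X(\Cx)_{\an}=X'(\Cx)_{\an}$. The derived limit of \eqref{comparison} gives the
isomorphism $\bH^*(\Sigma,\Omega)\cong\rH^*(Y,A)$ in the first theorem.

The open set $Y_\alpha=\{t_\alpha\neq0\}$ projects to $U_\alpha(\Cx)_{\an}$.
Pulling $\sF$ back along these projections gives a perfect complex $\sF_Y$ over
the sheaf of continuous complex functions on $Y$. We need only the defining
property of the topological Chern character $\ch_p(\sF)\in\rH^{2p}(Y,\Q)$: over
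any subcomplex of $\Sigma$ where $\sF_Y$ is represented by a bounded complex of
vector bundles, it restricts to the alternating sum of their Chern characters.

The next proposition holds for any diagram $(U_\alpha)$ of smooth affine
$A$-schemes and any perfect $O$-module, whether or not they come from a stack.

\begin{proposition}\label{horizontal}
The image of $\ch^J_p(\sF)$ in $\bH^{2p}(\Sigma,\Omega)\cong\rH^{2p}(Y,A)$ is
$(2\pi i)^p\ch_p(\sF)$.
\end{proposition}
\begin{proof}
We have $\rH^{2p}(Y,A)=\mathrm{Hom}_\Q(\rH_{2p}(Y,\Q),A)$, and every homology
class is supported over a finite subcomplex. So we may assume that $\Sigma$ is
finite, and take $V$ and $e_k$ from Lemma \ref{idem}.

Elements of $C$ define continuous functions on $Y$, and elements of
$O^+(\alpha)$ define continuous functions on $Y_\alpha$. In these terms
$j\colon O(\alpha)\to O^+(\alpha)$ is pullback along the projection
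$Y_\alpha\to U_\alpha(\Cx)_{\an}$. Thus $V$ gives a complex of vector bundles
$V_Y$ representing $\sF_Y$. It remains to show that
$[\omega_p(e_k)]=(2\pi i)^p\ch_p(V^k_Y)$.

Let $Z$ be the smooth affine $\Cx$-scheme of idempotent matrices of the size of
$e_k$, with universal idempotent $e$. By classical Chern--Weil theory,
$\omega_p(e)$ represents $(2\pi i)^p\ch_p$ of the image bundle of $e$. The same
then holds on $Z\ten_\Cx A$ under \eqref{comparison}. Now $e_k$ is a compatible
family of $A$-morphisms
\[
 \Delta^\alpha\times U_\beta\to Z\ten_\Cx A\qquad(\alpha\subset\beta).
\]
These pull $\omega_p(e)$ back to $\omega_p(e_k)$, and the induced map
$Y\to Z(\Cx)_{\an}$ pulls the image bundle back to $V^k_Y$. Naturality of
\eqref{comparison} for this family finishes the proof.
\end{proof}

\begin{corollary}\label{main}
In the situation of the first theorem, $(2\pi i)^p\ch_p(\sF)$ and
$\sigma_{p-1}(o(\sF))$ have the same image in $\bH^{2p}(X,\Omega^{<p}_{X/A})$.
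In particular, conditions \textup{(1)} and \textup{(2)} of that theorem are
equivalent.
\end{corollary}
\begin{proof}
Both images equal that of $\ch^J_p(\sF)$, by Proposition \ref{horizontal} and
Corollary \ref{algebraic}. The kernel of
$\bH^{2p}(X,\Omega^\bt_{X/A})\to\bH^{2p}(X,\Omega^{<p}_{X/A})$ is
$F^p\bH^{2p}(X,\Omega^\bt_{X/A})$.
\end{proof}

\begin{remark}
Suppose that $X=X_0\ten_\Cx A$. Proposition \ref{horizontal} for $X_0$ over
$\Cx$ shows that $\ch_p(\sF)$ lies in $F^p$, so every obstruction maps to zero
in $\bH^{2p}(X,\Omega^{<p}_{X/A})$. If $X_0$ is a smooth proper variety, then
degeneration of the Hodge spectral sequence gives $\sigma_{p-1}(o(\sF))=0$.
\end{remark}

\subsection{Singular and derived stacks}\label{derived}

Both theorems are now proved. Since \S\ref{rings} allows $O$ to be differential
graded, we can also trade smoothness for derived forms, as in
\cite[\S2.4]{Pri}.

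For a morphism $X\to S$ of derived stacks over $\Q$, take as charts all
morphisms of derived affine schemes over it. Choose $\Sigma$ as in
\S\ref{charts}, and represent the charts by systems $O_S\to O_X$ of
non-positively graded cdgas, with $O_X$ semi-free as an $O_S$-algebra. Let $S'$
be given by a nilpotent dg ideal $\sI\subset O_S$. Put
$\Omega=\Omega^\bt_{O_X/O_S}$, with its total differential, and
$J=\sI\Omega+F^1\Omega$. The $J$-adic completion of $\Omega$ is its Hodge
completion $\widehat\Omega$, and $\bH^*(\Sigma,\widehat\Omega)$ is by definition
the derived de Rham cohomology of $X/S$. The definition of $\Xi_p$,
Lemma \ref{theta} and Corollary \ref{algebraic} now apply as they stand.

Stating the first theorem in this setting requires the extension of
\eqref{comparison} to a natural quasi-isomorphism between the derived de Rham
complex of $U/\Cx$ and $\oR\Gamma(U(\Cx)_{\an},\Cx)$, for derived affine $U$
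with truncation of finite type \cite{Har,Goo,Emm}. The map from
$\rH^*(X(\Cx)_{\an},\Cx)$ to the derived de Rham cohomology of $X/A$ is this
comparison followed by the change of base from $\Cx$ to $A$. The proof uses one
further result, due to Blanc \cite[\S3]{Bla}: the homotopy type of
$X(\Cx)_{\an}$ is the homotopy colimit of the spaces $U(\Cx)_{\an}$ over all
smooth affine $\Cx$-schemes $U$ mapping to $X$.

\begin{corollary}
Corollary \ref{main} holds, with derived forms, when $A$ is a local Artinian
simplicial or non-positively graded dg $\Cx$-algebra, $I$ is a square-zero
ideal, and $X$ is a derived Artin $n$-stack over $A$ with truncation locally of
finite type.
\end{corollary}
\begin{proof}
Normalisation reduces the simplicial case to the dg case. Take $O_S=A$, and use
the charts with truncation of finite type, which suffice by descent. We need
only establish the conclusion of Proposition \ref{horizontal}.

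Choose a semi-free $\Cx$-algebra resolution $\tilde O_X\to O_X$, and a
semi-free extension $\tilde O_X\subset\tilde O$ resolving $O$. Lifting the
images of the new generators extends $\tilde O_X\to O_X$ to a map
$\phi\colon\tilde O\to O_X$ of graded algebras, which commutes with the
internal differentials $\delta$ modulo $I$. The formula
\[
 \phi(dx)=d\phi(x)+\delta\phi(x)-\phi(\delta x)
\]
extends it to a morphism of pairs
$(\Omega^\bt_{\tilde O/\Cx},F^1)\to(\Omega,J)$. On
$\Omega^\bt_{\tilde O_X/\Cx}$ this is the change of base map. Hence $\phi$
induces the map in the statement on
\[
 \bH^{2p}(\Sigma,\widehat\Omega^\bt_{\tilde O/\Cx})\cong
 \rH^{2p}(X(\Cx)_{\an},\Cx).
\]

Let $c$ be the image of $\ch_p^{F^1}(\sF)$ in this group. By
Proposition \ref{chern}(a), $\phi(c)$ is the image of $\ch^J_p(\sF)$, so it
suffices to show that $c=(2\pi i)^p\ch_p(\sF)$. By Blanc's theorem we may check
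this on the subcomplex of $\Sigma$ spanned by the charts which are smooth
$\Cx$-schemes. There $\tilde O(\alpha)$ maps to
$\rH^0O(\alpha)=\Gamma(U_\alpha,\sO)$, and the claim follows from
Propositions \ref{chern}(a) and \ref{horizontal}, the latter with base $\Cx$.
\end{proof}

\end{document}
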